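# Interpolation of jets and prolongations by one substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Moosa and Scanlon's *Jet and prolongation spaces* says that their interpolating map is surjective over smooth points. We compute the image of this map in a few lines, using the universal property of Weil restriction and the binomial theorem. This proves the theorem in every case in which it is true, including all of characteristic zero. It also shows that the unrestricted statement is false in positive characteristic, and determines exactly when it fails. The same substitution treats arbitrary base rings and gives a divided-power version valid in every characteristic.

## 1. Introduction

Let $k$ be a field, $B$ a finite-dimensional commutative $k$-algebra, and $e:k\to B$ a ring homomorphism, possibly different from the structure map. In the notation of Moosa and Scanlon [1], $B=\mathcal E(k)$. These data define a prolongation functor $\tau$ and, for each $m$, an *interpolating map*
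$$\phi:\operatorname{Jet}^m(\tau X)\longrightarrow\tau(\operatorname{Jet}^mX)$$
over $\tau X$. A point $c\in X(k)$ determines a point $\nabla c\in\tau X(k)$. We recall the definitions in §2. The main result of [1] is the following.

> **(MS)** [1, Corollary 6.8]. If $X$ is of finite type over $k$ and $c\in X(k)$ is smooth, then $\phi$ restricts to a surjective linear map between the fibres over $\nabla c$.

### Previous work

A prototype of $\phi$ appears in Pillay and Ziegler [4, §5]. For $m=1$, (MS) is the familiar description of the tangent space of a Weil restriction. The statement for all $m$ is repeated, without restriction on the characteristic, in [3, Fact 2.22]. The corrigendum [2] concerns a different matter, the existence of Weil restrictions.

The only argument for (MS) that I know is the one in [1]. It reduces to affine space through an étale chart. The reduction uses:

- preservation of étale maps by Weil restriction and prolongation (Fact 2.4, Proposition 4.6);
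- compatibility of prolongation with fibres (Proposition 4.7);
- étale invariance of jets (Lemma 5.10);
- functoriality of $\phi$ (Proposition 6.4(a)).

It then computes in a basis of $B$ (§6.1, Proposition 6.6). All numbering, and all comments on that argument, refer to the arXiv version of June 2008.

### What is new

**As printed, (MS) is false in positive characteristic.** Section 4 gives a counterexample on the affine line. We prove an exact formula for the image, under the full hypotheses of (MS).

Let $x_1,\dots,x_d$ be a regular system of parameters at $c$. As we shall see, these identify the target fibre with
$$\bigoplus_{\beta\in\mathbb N^d,\ 1\le|\beta|\le m}B\,\delta_\beta ,$$
where $\delta_\beta$ is the functional "coefficient of $x^\beta$". In characteristic zero put $q(\beta)=1$. In characteristic $p>0$ let $q(\beta)$ be the largest power of $p$ dividing every $\beta_i$. Let $B_q$ be the $k$-span of $\{b^q:b\in B\}$, so that $B_1=B$.

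**Theorem 1.** *Under the hypotheses of (MS), the map $\phi_{\nabla c}$ on fibres is $k$-linear, and*
$$\operatorname{im}\phi_{\nabla c}=\bigoplus_{1\le|\beta|\le m}B_{q(\beta)}\,\delta_\beta .$$

**Corollary 2.** *In characteristic zero, $\phi_{\nabla c}$ is surjective. In characteristic $p>0$, it is surjective if and only if $m<p$, or $d=0$, or $B$ is étale over $k$. In every case its image generates the target as a $B$-module.*

The proof, in §3, is the substitution $x_i\mapsto x_i+bs$. It uses none of the results of [1] listed above. It needs no étale chart, no coordinates on $\tau X$, and not even the smoothness of $\tau X$.

Testing against the functionals $\delta_\beta$ is already done in [1]. Describing infinitesimal data by points with values in truncated algebras goes back to Weil [5].

Sections 5 and 6 are extensions and are not needed for Theorem 1 or Corollary 2. Section 5 treats arbitrary base rings and points. Section 6 shows that (MS) holds without exception if jets are replaced by divided-power jets.

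## 2. The definitions

In this section $k$ may be any commutative ring, and $B$ is finite and free over $k$. Unmarked tensor products are over $k$ and use the structure map of $B$, not $e$. The same convention applies to $k$-linearity and $k$-spans. As in [1], schemes are separated and the relevant Weil restrictions are assumed to exist. They do for quasi-projective schemes [6, §7.6].

**Prolongations.** Put $Y=X\times_{k,e}\operatorname{Spec}B$. The prolongation $W=\tau X$ is the Weil restriction of $Y$ from $B$ to $k$. This means that there is a $B$-morphism $r:W_B\to Y$ such that
$$W(T)\longrightarrow Y(T\otimes B),\qquad w\longmapsto\hat w:=r\circ w_B \tag{1}$$
is bijective for every $k$-algebra $T$. The point $\nabla c$ corresponds under (1) to the base change of $c$ along $e$.

**Jets.** Fix $m$. A *truncated algebra* over a ring $S$ is an augmented $S$-algebra $T=S\oplus N$ with $N^{m+1}=0$. Homomorphisms of truncated algebras are required to respect the augmentations.

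Let $z$ be a section of an $S$-scheme $Z$, with ideal sheaf $\mathcal I$. Its $m$th infinitesimal neighbourhood is the closed subscheme defined by $\mathcal I^{m+1}$. This is the spectrum of a truncated algebra $A_z=S\oplus I_z$. A $T$-point of $Z$ reducing to $z$ sends $\mathcal I$ into $N$, and so kills $\mathcal I^{m+1}$. Thus:

> (∗) For truncated $T$, the $T$-points of $Z$ reducing to $z$ are the same as the homomorphisms $A_z\to T$.

The jet space $\operatorname{Jet}^mZ$ is the linear space associated with $\mathcal I_\Delta/\mathcal I_\Delta^{m+1}$, where $\mathcal I_\Delta$ is the ideal of the diagonal. This sheaf commutes with base change, and its pullback along $z$ is $I_z$ [7, §16.4]. So the $S$-points of the fibre over $z$ form the module $\operatorname{Hom}_S(I_z,S)$.

**The interpolating map.** Let $a\in W(k)$, with corresponding section $\hat a\in Y(B)$. Write
$$Q=A_a=k\oplus I,\qquad P=A_{\hat a}=B\oplus J .$$
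By (∗), $r$ induces a homomorphism of truncated $B$-algebras $\rho:P\to Q\otimes B$. By (1) applied to $\operatorname{Jet}^mX$, the $k$-points of $\tau(\operatorname{Jet}^mX)$ over $a$ form $\operatorname{Hom}_B(J,B)$.

In [1, §6], $\phi$ is defined as extension of scalars to $B$, followed by the map on jets induced by $r$. That is,
$$\phi_a:\operatorname{Hom}_k(I,k)\to\operatorname{Hom}_B(J,B),\qquad \phi_a(\nu)=(\nu\otimes1)\circ\rho|_J . \tag{2}$$
This map is visibly $k$-linear.

In the setting of (MS), the scheme-theoretic fibres are the affine spaces attached to these two finite-dimensional vector spaces. Surjectivity on $k$-points is therefore equivalent to surjectivity as a morphism of schemes.

## 3. The proof

**Lemma 3.** *Let $T=k\oplus N$ be truncated, and let $g:P\to T\otimes B$ be a homomorphism of truncated $B$-algebras. Then $g=(h\otimes1)\rho$ for some homomorphism $h:Q\to T$. Consequently $(\lambda\otimes1)\circ g|_J$ lies in the image of $\phi_a$ for every $k$-linear $\lambda:N\to k$.*

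*Proof.* By (∗), $g$ is a point of $Y(T\otimes B)$ reducing to $\hat a$. By (1), it comes from a point of $W(T)$ reducing to $a$. By (∗) again, this point is a homomorphism $h:Q\to T$, and the formula in (1) reads $g=(h\otimes1)\rho$. Hence $(\lambda\otimes1)\circ g|_J=\phi_a(\lambda\circ h|_I)$. ∎

**Proof of Theorem 1.** Put $a=\nabla c$. Since $c$ is a smooth rational point, $\mathcal O_{X,c}/\mathfrak m_c^{m+1}=k[x]/(x)^{m+1}$. Base change along $e$ gives
$$P=B[x]/(x)^{m+1}.$$
So $\operatorname{Hom}_B(J,B)$ is free over $B$ on the $\delta_\beta$. Fix $\beta$ and put $q=q(\beta)$.

*The image contains $B_q\delta_\beta$.* Choose $i$ such that the integer $\beta_i/q$ is nonzero in $k$, and let $\varepsilon_i$ be the $i$th unit vector. Take $T=k[x,s]/(x,s)^{m+1}$. For $b\in B$, let $g:P\to T\otimes B$ be the substitution
$$x_i\mapsto x_i+bs,\qquad x_j\mapsto x_j\quad(j\ne i).$$
By the binomial theorem, for every $f\in J$,
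$$\text{coefficient of }s^qx^{\beta-q\varepsilon_i}\text{ in }g(f)\;=\;\binom{\beta_i}{q}\,b^q\,\delta_\beta(f). \tag{3}$$
By Lemma 3, $\binom{\beta_i}{q}b^q\delta_\beta$ lies in the image. The identity $(1+s)^{\beta_i}=(1+s^q)^{\beta_i/q}$ in $k[s]$ shows that $\binom{\beta_i}{q}=\beta_i/q\neq0$ in $k$. As the image is a $k$-subspace, it contains $B_q\delta_\beta$.

In characteristic zero, $q=1$ and the proof is finished.

*The image is no larger.* Write $\rho(x^{\beta/q})=\sum_ju_j\otimes b_j$ with $u_j\in I$ and $b_j\in B$. Raising to the power $q$ is additive, so for every $\nu$,
$$\phi_a(\nu)(x^\beta)=\sum_j\nu(u_j^q)\,b_j^q\in B_q . \tag{4}$$
This says that the $\delta_\beta$-coordinate of $\phi_a(\nu)$ lies in $B_q$. ∎

**Proof of Corollary 2.** The last assertion holds because $1\in B_q$. If the characteristic is zero, or $m<p$, or $d=0$, then no index has $q(\beta)>1$, and $\phi_{\nabla c}$ is surjective. Otherwise the index $\beta=p\varepsilon_1$ occurs, with $q(\beta)=p$. It remains to recall that, for any power $q>1$ of $p$,
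$$B_q=B\iff B\text{ is étale over }k. \tag{5}$$

The space $B_q$ is spanned by the $q$th powers of any basis of $B$, so it commutes with field extension. We may therefore assume $k$ algebraically closed. Then $b\mapsto b^q$ is semilinear for an automorphism of $k$, and its image is $B_q$. So it is surjective exactly when it is injective. That happens exactly when $B$ is reduced, that is, étale. ∎

## 4. A direct counterexample to the unrestricted statement

Let $k$ have characteristic $p>0$. Take $B=k[\eta]/(\eta^2)$ with $e$ the inclusion, $X=\mathbb A^1$, $c=0$ and $m=p$. Then $\tau X=\operatorname{Spec}k[y_0,y_1]$ is the tangent bundle of the line, and
$$\rho(x)=y_0+\eta y_1,\qquad \rho(x^p)=y_0^p .$$
Hence $\phi(\nu)(x^p)=\nu(y_0^p)\in k$ for every $\nu$, and $\eta\,\delta_p$ is not in the image. This remains so after any extension of $k$.

For $m=2$, in any characteristic, the whole map is
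$$\phi(\nu)=\big(\nu(y_0)+\eta\,\nu(y_1)\big)\,\delta_1+\big(\nu(y_0^2)+2\eta\,\nu(y_0y_1)\big)\,\delta_2 .$$
This is a linear map $k^5\to k^4$. Its rank is $3$ in characteristic $2$, and $4$ otherwise.

The gap in [1] is in the proof of Proposition 6.6, which asserts that it suffices to find each $\delta_\beta$ in the image. The $\delta_\beta$ form a basis over $B$, whereas $\phi$ is linear only over $k$. That step needs an additional argument even in characteristic zero, and (3) supplies one. The expansion of $r^*(x^\beta)$ in [1, §6.1] also omits the multinomial coefficients, such as the factor $2$ above.

For difference prolongations, $B=k^n$ is étale, so (MS) holds in every characteristic. For one Hasse derivation, $B=k[\eta]/(\eta^{n+1})$, and Theorem 1 gives
$$\dim_k\operatorname{coker}\phi_{\nabla c}=\sum_{1\le|\beta|\le m}\left(n-\left\lfloor \frac{n}{q(\beta)}\right\rfloor\right).$$
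Corollary 2 justifies every use of (MS) in characteristic zero. I make no claim here about the truth of the positive-characteristic results of [3] whose proofs invoke it.

## 5. Arbitrary base rings and points

Proposition 6.6 of [1] asserts surjectivity for affine space over any ring, and the proof of (MS) also considers points not of the form $\nabla c$. The same substitution covers both situations. We use the notation of §2, with $Y$ now any $B$-scheme having a Weil restriction $W$.

**Theorem 4.** *Let $k$ be a ring and $B$ a finite free $k$-algebra. Consider the condition*

> *(E) $B/pB$ is étale over $k/pk$ for every prime $p\le m$.*

*If (E) holds, then $\phi_a$ is surjective for every $a\in W(k)$ such that $\hat a$ lands in the smooth locus of $Y$ over $B$. Conversely, if $Y=\mathbb A_B^d$ with $d\ge1$ and some $\phi_a$ is surjective, then (E) holds.*

Condition (E) is automatic when $m!$ is invertible in $k$. The theorem applies equally to points $a\in W(R)$ for any $k$-algebra $R$: replace $k,B,Y,W$ by their base changes to $R$.

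*Proof.* Assume (E). The $B$-module $J/J^2=\hat a^*\Omega_{Y/B}$ is finitely generated and $J$ is nilpotent. So there is a surjection of truncated algebras
$$\pi:P_0=B[x_1,\dots,x_n]/(x)^{m+1}\longrightarrow P .$$
Its kernel is nilpotent. By the infinitesimal lifting property of smooth morphisms, $\operatorname{Spec}P\to Y$ extends to $\operatorname{Spec}P_0$. By (∗), this gives a homomorphism $\sigma:P\to P_0$ with $\pi\sigma=\mathrm{id}$.

Every $\mu\in\operatorname{Hom}_B(J,B)$ can now be written as
$$\mu=\mu\pi\sigma=\sum_\beta\mu(\pi(x^\beta))\,\delta_\beta\sigma .$$
It therefore suffices to show that each $k$-submodule
$$V_\beta=\{b\in B:\ b\,\delta_\beta\sigma\in\operatorname{im}\phi_a\}$$
equals $B$.

Identity (3) holds over any ring and for all $1\le q\le\beta_i$. Lemma 3, applied to $g\sigma$, shows that $V_\beta$ contains all the elements $\binom{\beta_i}{q}b^q$. Let $\mathfrak n$ be a maximal ideal of $k$, and put $\bar B=B/\mathfrak nB$. Choose $q$ and $i$ as in §3 for the field $k/\mathfrak n$. Then the image of $V_\beta$ in $\bar B$ contains $\bar B_q$.

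If $q>1$, the residue characteristic $p$ satisfies $p\le q\le m$, so $\bar B$ is étale by (E). Thus $\bar B_q=\bar B$ in every case, by (5). The finitely generated module $B/V_\beta$ therefore vanishes modulo every maximal ideal. By Nakayama's lemma it is zero.

For the converse, translate so that $\hat a=0$ and $P=B[x]/(x)^{m+1}$. Let $p\le m$ be prime, and let $\mathfrak n$ be a maximal ideal containing $p$. Calculation (4) holds modulo $pB$, so $\phi_a(\nu)(x_1^p)$ reduces into $\bar B_p$ for every $\nu$. Surjectivity forces $\bar B_p=\bar B$, so $\bar B$ is étale by (5). A finite free algebra whose fibres at all maximal ideals are étale is étale. This gives (E). ∎

## 6. A version valid in every characteristic

The obstruction in §4 comes from the binomial coefficients, and divided powers remove them.

Call a truncated algebra $S\oplus N$ *PD-truncated* if $N$ carries divided powers and $N^{[m+1]}=0$. Here $N^{[m+1]}$ is the ideal generated by the products $u_1^{[n_1]}\cdots u_l^{[n_l]}$ with $u_j\in N$ and $\sum n_j\ge m+1$. We use the following standard facts [8, §3].

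1. Every truncated algebra $A=S\oplus N$ has a PD-truncated envelope $A^{\rm pd}=S\oplus N^{\rm pd}$. Each homomorphism $h$ from $A$ to a PD-truncated algebra extends uniquely to a divided-power homomorphism $h^{\rm pd}$ on $A^{\rm pd}$.
2. The envelope of $S[x]/(x)^{m+1}$ is free over $S$ on the divided monomials $x^{[\alpha]}$ with $|\alpha|\le m$.
3. Divided powers extend uniquely along flat base change. In particular, if $T$ is PD-truncated over $k$, then $T\otimes B$ is PD-truncated over $B$.
4. If $m!$ is invertible in $S$, then $A^{\rm pd}=A$.

By facts 1 and 3, $\rho$ extends to $\rho^{\rm pd}:P^{\rm pd}\to Q^{\rm pd}\otimes B$. Define
$$\phi_a^{\rm pd}:\operatorname{Hom}_k(I^{\rm pd},k)\to\operatorname{Hom}_B(J^{\rm pd},B),\qquad \nu\mapsto(\nu\otimes1)\circ\rho^{\rm pd}|_{J^{\rm pd}} .$$
By fact 4, this is $\phi_a$ whenever $m!$ is invertible in $k$.

**Theorem 5.** *Under the hypotheses of (MS), $\phi^{\rm pd}_{\nabla c}$ is surjective for every $B$ and $m$, in every characteristic.*

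*Proof.* As before, $P=B[x]/(x)^{m+1}$. Fix $b\in B$ and $\beta$ with $1\le|\beta|\le m$, and choose $i$ with $\beta_i\geq1$. Let $T$ be the envelope of $k[x,s]/(x,s)^{m+1}$. Let $g:P\to T\otimes B$ send $x_i$ to $x_i+bs$ and fix the other variables.

By Lemma 3, $g=(h\otimes1)\rho$ for some $h:Q\to T$. Uniqueness in fact 1 gives $g^{\rm pd}=(h^{\rm pd}\otimes1)\rho^{\rm pd}$. The addition formula for divided powers gives
$$g^{\rm pd}(x^{[\alpha]})=\sum_{j=0}^{\alpha_i}b^j\,s^{[j]}\,x^{[\alpha-j\varepsilon_i]} .$$
For $u\in I^{\rm pd}$, let $\nu(u)$ be the coefficient of $s\,x^{[\beta-\varepsilon_i]}$ in $h^{\rm pd}(u)$. Then $\phi^{\rm pd}_{\nabla c}(\nu)$ sends $x^{[\beta]}$ to $b$ and every other divided monomial to $0$. Every element of $\operatorname{Hom}_B(J^{\rm pd},B)$ is a sum of such functionals. ∎

## References

[1] R. Moosa and T. Scanlon, *Jet and prolongation spaces*, J. Inst. Math. Jussieu **9** (2010), 391–430; arXiv:0806.4196.

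[2] R. Moosa and T. Scanlon, corrigendum to *Jet and prolongation spaces*, https://math.uwaterloo.ca/~rmoosa/jetAcorrigendum.pdf.

[3] R. Moosa and T. Scanlon, *Generalised Hasse–Schmidt varieties and their jet spaces*, Proc. London Math. Soc. **103** (2011), 197–234; arXiv:0908.4230.

[4] A. Pillay and M. Ziegler, *Jet spaces of varieties over differential and difference fields*, Selecta Math. (N.S.) **9** (2003), 579–599.

[5] A. Weil, *Théorie des points proches sur les variétés différentiables*, in Géométrie différentielle (Strasbourg, 1953), CNRS, 111–117.

[6] S. Bosch, W. Lütkebohmert and M. Raynaud, *Néron Models*, Springer, 1990.

[7] A. Grothendieck, *Éléments de géométrie algébrique IV, quatrième partie*, Publ. Math. IHÉS **32** (1967).

[8] P. Berthelot and A. Ogus, *Notes on Crystalline Cohomology*, Princeton University Press, 1978.
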